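\documentclass[11pt]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{conventions}{Conventions and prerequisites}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\kk}{\mathbf k}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\coker}{coker}
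\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Exact triangles for rational curves in the pillowcase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Eftekhary's conjecture on exact triangles in the Fukaya category of the pillowcase. Let three rational curves have pairwise intersection numbers $2a_0,2a_1,2a_2$, with $a_0^2+a_1^2+a_2^2<2a_0a_1a_2$. We show that direct sums of copies of these curves form an exact triangle, with multiplicities $2a_i/\gcd(a_0,a_1,a_2)$. To the three slopes we first associate an algebraic curve in a blown-up toric surface. To a general line bundle on this curve we then associate a module with three filtrations, and from the filtrations we read off the first map of the triangle. As an application we obtain skein exact sequences in link Floer homology.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
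Exact triangles have been a basic tool for computing Floer homology ever since Floer's surgery triangle \cite{Flo}. In knot Floer homology the best known ones are the oriented skein sequence of Ozsv\'ath and Szab\'o \cite{OS} and the unoriented skein triangle of Manolescu \cite{Man}. Each relates three links that agree outside a ball and meet the ball in three particular rational tangles.

Such relations can be studied on the boundary of the ball. This is a sphere with four punctures, called the pillowcase. Zibrowius \cite{Zib} associates to a four-ended tangle a collection of immersed curves in the pillowcase, and recovers link Floer homology as the Lagrangian Floer homology of two such collections. A rational tangle corresponds to a simple closed curve. An exact triangle among simple closed curves is therefore a skein relation which holds for all exterior tangles at once.

Once the curves intersect many times, one has to allow several copies of each. The model is Seidel's triangle for a Dehn twist \cite{Sei}. Triangles with multiplicities also occur for Dehn surgeries, where the relevant surface is a torus; see \cite{Nah}. For the pillowcase, Eftekhary \cite{Eft} recently found a numerical obstruction to the existence of a triangle, and conjectured that it is the only one. We now describe this conjecture.

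\subsection{Exact triples}
A slope $p/q$ is a primitive vector $v=(p,q)$ up to sign, and it determines a simple closed curve $\beta_v$ in the pillowcase. For three distinct slopes $v_0,v_1,v_2$ we write $\beta_i=\beta_{v_i}$ and, with indices modulo $3$,
\[
a_i=|\det(v_{i+1},v_{i+2})|,\qquad g=\gcd(a_0,a_1,a_2),\qquad \kappa=a_0^2+a_1^2+a_2^2-2a_0a_1a_2 .
\]
The curves $\beta_{i+1}$ and $\beta_{i+2}$ meet in $2a_i$ points. We always list the slopes in the \emph{contributing} cyclic order, the one for which $\prod_i\det(v_i,v_{i+1})<0$. The triple is \emph{admissible} if two of the vectors $v_i$ are congruent modulo $2$. It is \emph{exact} if there are nonzero vector spaces $V_i$ over a finite extension of $\F_2$, and an exact triangle
\begin{equation}\label{eq:triangle}
\beta_0\otimes V_0\longrightarrow \beta_1\otimes V_1\longrightarrow \beta_2\otimes V_2\longrightarrow \beta_0\otimes V_0[1]
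\end{equation}
in the Fukaya category of the punctured pillowcase. Here $\beta_i\otimes V_i$ is a direct sum of copies of $\beta_i$. In particular no nontrivial local systems are allowed, which is the main difficulty in constructing \eqref{eq:triangle}.

By \cite[Proposition 2.2]{Eft}, an exact admissible triple satisfies $\kappa\le 2g^2$, and $\dim V_i=na_i/g$ for some integer $n\ge1$. The same proposition shows that admissible triples with $\kappa=2g^2$ are exact.

\begin{conjecture*}[{\cite[Conjecture 2.3]{Eft}}]
Every admissible triple with $\kappa\le 2g^2$ is exact.
\end{conjecture*}

The case $\kappa<0$ is left open in \cite{Eft}. It is proved there for the triples $(\infty,1/2,-p/q)$, by an induction on slopes. Further cases are announced without proofs: several infinite families, the triples in which two slopes have a common Farey neighbor, and the triples with $\sum a_i^2<400$.

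\subsection{Main result}
We construct a triangle whenever $\kappa<0$, with no admissibility hypothesis and with a uniform value of $n$.

\begin{theorem}\label{thm:main}
Every triple of distinct slopes with $\kappa<0$ is exact, and one can take $\dim V_i=2a_i/g$.
\end{theorem}

\begin{corollary}\label{cor:conj}
Eftekhary's conjecture holds. Thus an admissible triple is exact if and only if $\kappa\le 2g^2$.
\end{corollary}

In Section~\ref{sec:tangles} we deduce exact sequences for the link Floer homology of rational fillings of a tangle. We also show that three fixed fillings, together with the maps between them, determine the dimension of link Floer homology for every rational filling.

Taking direct sums, we get every even value of $n$ when $\kappa<0$. We do not determine which odd values occur. We also do not address the Alexander grading, with respect to which Eftekhary refines the triangles in his family.

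\subsection{The geometry behind the proof}
The curves $\beta_i$ lift to three families of parallel lines in $\R^2\setminus\Z^2$. The proof rests on the following dictionary.
\begin{enumerate}[label=(\arabic*)]
\item The three slopes are rays in the fan of a toric surface. On a blow-up of this surface there is a nef divisor of self-intersection $-2\kappa/g^2$. When $\kappa<0$, it provides an algebraic curve $C$ that avoids the boundary.
\item The lines of one family correspond to the steps of a filtration on the sections of a line bundle on $C$. Avoiding the boundary corresponds to the triviality of the local systems.
\item The punctures correspond to line bundles on $C$ with no cohomology.
\end{enumerate}

Several ideas here come from earlier work. We compute Floer maps by cutting the surface along arcs and working in one piece at a time. This technique is used by Kotelskiy \cite{Kot} and Zibrowius \cite{Zib} for the pillowcase, and in \cite{HKK,HRW} for other surfaces. In our situation it amounts to describing maps of vector bundles on a cycle of projective lines, as in the mirror symmetry of \cite{LP}. The relation between curves in toric surfaces and configurations of lines on a torus is that of \cite{TWZ}. The surfaces we use are Looijenga pairs \cite{GHK}, and the linear systems on them behave as in \cite{Har}. The passage from filtrations to Floer maps in Section~\ref{sec:modules} is modeled on the connection matrix of a $q$-difference equation \cite{Bir,RSZ}, with a finite product in place of an infinite one. None of these results is needed as an input.

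\begin{conventions}
We work over the algebraic closure $\kk$ of $\F_2$. Floer products count polygons that avoid the punctures, as in \cite{Eft}. For Theorem~\ref{thm:main} the only Floer-theoretic input is Eftekhary's test for exactness, stated below as Proposition~\ref{prop:test}. For toric surfaces we refer to \cite{Ful}.
\end{conventions}

\section{Rational curves in the pillowcase: setup}\label{sec:setup}

\subsection{Lines in the plane}
Let $\Lambda=(2\Z)^2$, and let $\Gamma$ be the group generated by the translations in $\Lambda$ and by the rotation $-1$. The punctured pillowcase is $(\R^2\setminus\Z^2)/\Gamma$.

Choose the signs of the vectors $v_i=(p_i,q_i)$ so that $\sum a_iv_i=0$, and put
\[
\nu_i(x,y)=p_ix+q_iy,\qquad u_i=(-q_i,p_i),\qquad b_i=a_i/g.
\]
Thus $\sum b_i\nu_i=0$, the vector $u_i$ generates $\ker\nu_i\cap\Z^2$, and $|\nu_i(u_j)|=a_k$ for $\{i,j,k\}=\{0,1,2\}$. The curve $\beta_i$ is the image of any line in the family
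\[
\cR_i=\{\ell_{i,t}\mid t\in\Z\},\qquad \ell_{i,t}=\{\nu_i=t+\tfrac12\}.
\]
The group $\Gamma$ is transitive on $\cR_i$. The stabilizer of a line in $\cR_i$ is generated by the translation $2u_i$.

\subsection{A test for exactness}
Let $V_0,V_1$ be vector spaces, and let $A=(A^x\colon V_0\to V_1)$ be a collection of linear maps indexed by $x\in\beta_0\cap\beta_1$. It defines a morphism $\sum_x x\otimes A^x$ from $\beta_0\otimes V_0$ to $\beta_1\otimes V_1$. Counting triangles with this morphism at one corner gives a map
\[
N(A)\colon HF(\beta_2,\beta_0)\otimes V_0\longrightarrow HF(\beta_2,\beta_1)\otimes V_1 .
\]
Fix a point on $\beta_2$ away from the intersections. Define $\dot N(A)$ by the same count, with each triangle weighted by the number of times its side on $\beta_2$ passes through this point.

\begin{proposition}[{\cite[Proposition 3.3]{Eft}}]\label{prop:test}
Consider any three distinct slopes in the contributing order, and positive integers $n_0,n_1,n_2$ proportional to $a_0,a_1,a_2$, with $\dim V_0=n_0$ and $\dim V_1=n_1$. Suppose that
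\begin{enumerate}[label=(\alph*)]
\item $\bigcap_x\ker A^x=0$ and $\sum_x\operatorname{im}A^x=V_1$;
\item $\dim\ker N(A)=n_2$;
\item $\dot N(A)$ induces an isomorphism $\ker N(A)\to\coker N(A)$.
\end{enumerate}
Then $\sum_x x\otimes A^x$ is the first map of an exact triangle \eqref{eq:triangle} with $\dim V_2=n_2$.
\end{proposition}

The triangles counted by $N(A)$ lift to the plane. Since the order is contributing, their lifts are precisely the Euclidean triangles that are bounded by one line of each family and contain no lattice point. We call these triangles \emph{empty}. If three lines are concurrent we move $\beta_2$ slightly, so a degenerate triangle counts as empty.

This description of the count is invariant under $GL_2(\Z)$. We may therefore assume from now on that
\begin{equation}\label{eq:coords}
\nu_2(x,y)=y,\qquad \nu_0(1,0)=a_1,\qquad \nu_1(1,0)=-a_0 .
\end{equation}
We write $h_j=\ell_{2,j}$ for the horizontal line at height $j+\frac12$, and $T$ for the translation by $(2,0)$.

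\section{Triangle counts, strip by strip}\label{sec:strips}

In this section we first restate Proposition~\ref{prop:test} in the plane. We then characterize triangle counts by conditions that involve only adjacent horizontal strips.

\subsection{Arrays}
\begin{definition}
A \emph{coefficient system} assigns a finite-dimensional vector space $V_\ell$ to each line $\ell\in\cR_0\cup\cR_1$. It also includes an action of $\Lambda$ on the spaces $W_i=\bigoplus_{\ell\in\cR_i}V_\ell$, such that $\lambda$ maps $V_\ell$ to $V_{\ell+\lambda}$, and the stabilizer of $\ell$ acts trivially on $V_\ell$. An \emph{array} is a coefficient system together with a $\Lambda$-equivariant collection of linear maps $f(\ell',\ell)\colon V_\ell\to V_{\ell'}$, for $\ell\in\cR_0$ and $\ell'\in\cR_1$.
\end{definition}

Each $W_i$ is a free $\kk[T^{\pm1}]$-module of finite rank. For $j\in\Z$, the \emph{strip map} $N_j\colon W_0\to W_1$ of an array is the $\kk[T^{\pm1}]$-linear map with blocks
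\[
N_j(\ell',\ell)=\begin{cases} f(\ell',\ell)&\text{if $\ell,\ell',h_j$ bound an empty triangle,}\\ 0&\text{otherwise.}\end{cases}
\]

\begin{proposition}\label{prop:array}
Suppose that an array has $\dim V_\ell=b_i$ for all $\ell\in\cR_i$, $i=0,1$. Suppose also that every strip map is injective, with a cokernel of dimension $b_2$ on which $T$ acts trivially. Then the triple is exact, with $\dim V_i=2b_i$.
\end{proposition}

\begin{proof}
We induce from $\Lambda$ to $\Gamma$. Put
\[
\tilde V_\ell=V_\ell\oplus V_{-\ell},\qquad \tilde f(\ell',\ell)=f(\ell',\ell)\oplus f(-\ell',-\ell).
\]
A translation $\lambda$ acts as $\lambda$ on the first summand and as $-\lambda$ on the second, and the rotation $-1$ exchanges the summands. The stabilizer of $\ell$ in $\Gamma$ acts trivially on $\tilde V_\ell$. Hence $\Gamma$ identifies all the spaces $\tilde V_\ell$, $\ell\in\cR_i$, with a single space $V_i$ of dimension $2b_i$. The $\Gamma$-orbits of pairs $(\ell,\ell')$ are the points of $\beta_0\cap\beta_1$, so $\tilde f$ descends to a collection $A$.

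Let $\tilde N$ be the strip map of $\tilde f$ for the line $h_0$. Since $-h_0=h_{-1}$, we have $\tilde N=N_0\oplus N_{-1}$, with $T$ inverted on the second summand. So $\tilde N$ is injective, and its cokernel has dimension $2b_2$ and is killed by $T-1$. Its Smith normal form is therefore
\begin{equation}\label{eq:smith}
\operatorname{diag}(1,\dots,1,T-1,\dots,T-1),\qquad\text{with $2b_2$ entries $T-1$.}
\end{equation}

We have $\beta_2=h_0/\langle T\rangle$. Lift all the points of $\beta_2\cap\beta_0$ and $\beta_2\cap\beta_1$ to the interval of $h_0$ between two consecutive lifts of the marked point. In the resulting bases, a triangle that contributes to $\tilde N$ with coefficient $T^m$ passes through the marked point $|m|$ times. Since the characteristic is $2$,
\[
\tilde N|_{T=1+\varepsilon}=N(A)+\varepsilon\dot N(A)\pmod{\varepsilon^2}.
\]
Conditions (b) and (c) of Proposition~\ref{prop:test} are unchanged when $\tilde N$ is multiplied on either side by an invertible matrix over $\kk[T^{\pm1}]$. They hold for \eqref{eq:smith}, with $n_2=2b_2$.

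A nonzero vector killed by every $A^x$ would give an element of $\ker\tilde N$. A nonzero functional vanishing on every $\operatorname{im}A^x$ would give a nonzero free quotient of $\coker\tilde N$. So (a) holds as well. Finally, the entries of $A$ lie in a finite subfield of $\kk$, and (a)--(c) hold over that subfield.
\end{proof}

\subsection{Recognizing strip maps}
For $\ell\in\cR_0\cup\cR_1$, let $x_\ell(y)$ be the first coordinate of the point of $\ell$ at height $y$. For $j\in\Z$ put $c_j(\ell)=\lfloor x_\ell(j)\rfloor$. Note that $x_\ell(j)$ is never an integer.

\begin{lemma}\label{lem:local}
Fix a coefficient system, and let $N_j\colon W_0\to W_1$, $j\in\Z$, be linear maps with $N_{j+\nu_2(\lambda)}\,\lambda=\lambda\,N_j$ for all $\lambda\in\Lambda$. Suppose that their blocks satisfy:
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item $N_j(\ell',\ell)=0$ unless $c_j(\ell)\le c_j(\ell')$ and $c_{j+1}(\ell)\ge c_{j+1}(\ell')$;
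\item $N_{j-1}(\ell',\ell)=N_j(\ell',\ell)$ whenever $c_j(\ell)=c_j(\ell')$.
\end{enumerate}
Then the $N_j$ are the strip maps of an array.
\end{lemma}

\begin{proof}
Fix $\ell\in\cR_0$ and $\ell'\in\cR_1$. By \eqref{eq:coords} and the relation $\sum a_i\nu_i=0$, the affine function $x_\ell-x_{\ell'}$ has slope $a_2/(a_0a_1)>0$. Let $y_*$ be its zero.

Call an integer $j$ \emph{separating} if $c_j(\ell)\ne c_j(\ell')$, that is, if a lattice point lies between the two lines at height $j$. For separating $j$ we have $c_j(\ell)<c_j(\ell')$ if $j<y_*$, and $c_j(\ell)>c_j(\ell')$ if $j>y_*$. All integers far from $y_*$ are separating, so the separating integers cut $\R$ into bounded open intervals. Let $I_*$ be the one containing $y_*$. The triangle bounded by $\ell,\ell',h_j$ is empty exactly when $j+\frac12\in I_*$.

By (S2), the block $N_j(\ell',\ell)$ depends only on the interval containing $j+\frac12$. Consider an interval $(j',j'')$ other than $I_*$. If it lies above $y_*$, then $c_{j'}(\ell)>c_{j'}(\ell')$, and $N_{j'}(\ell',\ell)=0$ by (S1). If it lies below $y_*$, then $c_{j''}(\ell)<c_{j''}(\ell')$, and $N_{j''-1}(\ell',\ell)=0$ by (S1). So the block vanishes on every interval except $I_*$. Define $f(\ell',\ell)$ to be its value on $I_*$. This collection is equivariant because the $N_j$ are.
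\end{proof}

\section{From slopes to an algebraic curve}\label{sec:curve}

\begin{definition}\label{def:spectral}
A \emph{spectral curve} for the triple is a smooth connected projective curve $C$ over $\kk$, together with a homomorphism $m\mapsto z^m$ from $\Z^2$ to $\kk(C)^\times$, and effective divisors $B_i^+,B_i^-$ for $i=0,1,2$. Writing $B_i=B_i^++B_i^-$, we require:
\begin{enumerate}[label=(\roman*)]
\item $\deg B_i^\pm=b_i$, and $B_0,B_1,B_2$ have pairwise disjoint supports;
\item $\dv z^m=\sum_i\nu_i(m)B_i$ for all $m\in\Z^2$;
\item $z^{u_i}-1$ vanishes on each of the finite schemes $B_i^+$ and $B_i^-$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:spectral}
If $\kappa<0$, then a spectral curve exists.
\end{proposition}

The proof occupies the rest of this section. Put $\Pi=2gb_0b_1b_2$. Then $\kappa/g^2=\sum b_i^2-\Pi$, so our hypothesis is
\begin{equation}\label{eq:hyp}
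b_0^2+b_1^2+b_2^2<\Pi .
\end{equation}

\subsection{The surface}
Consider the triangle
\[
\Delta=\{m\in\R^2\mid \nu_0(m)\ge0,\ \nu_1(m)\ge0,\ \nu_2(m)\ge-\Pi/b_2\}.
\]
Its vertices are $0$, one of $\pm2b_0u_0$, and one of $\pm2b_1u_1$. The side $\Delta_i$ on which $\nu_i$ is minimal has lattice length $2b_i$. The function $\nu_i$ maps $\Delta$ onto an interval of length $\Pi/b_i$. In particular $\Delta$ has area $\Pi$.

Let $X$ be a smooth projective toric surface with character lattice $\Z^2$, whose fan contains the rays $\nu_0,\nu_1,\nu_2$. We write $\chi^m$ for the characters. For a primitive ray generator $\rho$, let $X_\rho$ be the corresponding boundary curve and let $\mu_\rho=\min_\Delta\rho$. We abbreviate $X_{\nu_i}$ to $X_i$ and $\mu_{\nu_i}$ to $\mu_i$. The divisor $H=-\sum_\rho\mu_\rho X_\rho$ is nef, and
\[
H^2=2\Pi,\qquad H\cdot X_i=2b_i,\qquad H\cdot X_\rho=0\ \text{ for all other }\rho.
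\]

The character $\xi_i=\chi^{u_i}$ is a coordinate on the open orbit of $X_i$. Let $o_i\in X_i$ be the point $\xi_i=1$. For each $i$, blow up $o_i$, and then blow up the point where the exceptional curve meets the strict transform of $X_i$. Call the resulting surface $Y$. Let $E_i,E_i'$ be the total transforms of the first and second exceptional curves over $o_i$. The irreducible curves over $o_i$ have classes $E_i-E_i'$ and $E_i'$.

Let $\partial=\sum\partial_\rho$ be the strict transform of the toric boundary $\partial X$. It maps isomorphically to $\partial X$, and $K_Y\sim-\partial$. The pullback of $X_i$ is $\partial_{\nu_i}+E_i+E_i'$. We denote the pullback of $H$ by the same letter, and define
\[
D=H-\sum_i b_i(E_i+E_i').
\]
Then
\begin{equation}\label{eq:D}
D\cdot\partial_\rho=0,\quad D\cdot(E_i-E_i')=0,\quad D\cdot E_i'=b_i,\quad D^2=2\Pi-2\sum b_i^2=-2\kappa/g^2>0 .
\end{equation}

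\subsection{The linear system $|D|$}

\begin{lemma}\label{lem:nef}
The divisor $D$ is nef.
\end{lemma}

\begin{proof}
The barycentric coordinates of $m\in\Delta$ are the numbers $(\nu_i(m)-\mu_i)\,b_i/\Pi$. By \eqref{eq:hyp}, there is a rational point $m\in\Delta$ whose $i$-th barycentric coordinate is at least $b_i^2/\Pi$ for each $i$. This means that $\nu_i(m)-\mu_i\ge b_i$. Since $H$ is numerically equivalent to $\sum_\rho(\rho(m)-\mu_\rho)X_\rho$, we get
\[
D\equiv\sum_\rho(\rho(m)-\mu_\rho)\,\partial_\rho+\sum_i(\nu_i(m)-\mu_i-b_i)(E_i+E_i').
\]
All coefficients on the right are nonnegative. So $D$ is nonnegative on every curve outside the support of this divisor. On the curves in its support, $D$ is nonnegative by \eqref{eq:D}.
\end{proof}

\begin{lemma}\label{lem:member}
Some member of $|D|$ is disjoint from $\partial$.
\end{lemma}

\begin{proof}
We first show that $H^1(Y,\cO(D-\partial))=0$. Since $D$ is nef and $(K_Y-D)\cdot D=-D^2<0$, we have $h^2(D)=h^0(K_Y-D)=0$. Riemann--Roch gives $h^0(D)\ge1+D^2/2$. Choose $D'\in|D|$.

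The divisor $D'$ is numerically connected: if $D'=D_1+D_2$ with $D_1,D_2$ effective and nonzero, then $D_1\cdot D_2>0$. Indeed, suppose that $D_1\cdot D_2\le0$. Then $D_k^2=D\cdot D_k-D_1\cdot D_2\ge|D_1\cdot D_2|$ for $k=1,2$, so $D_1^2D_2^2\ge(D_1\cdot D_2)^2$. As $D^2>0$, the Hodge index theorem forces $D_1$ and $D_2$ to be numerically proportional. Both are then positive multiples of $D$, and $D_1\cdot D_2>0$, a contradiction.

Ramanujam's lemma says that a numerically connected effective divisor $D'$ on a smooth projective surface has $H^0(\cO_{D'})=\kk$. It holds in every characteristic; see \cite[\S3.11]{Rei}. Since $Y$ is rational, $H^1(\cO_Y)=0$, and so $H^1(\cO(-D))=0$. By Serre duality, $H^1(\cO(D-\partial))=0$. Hence the restriction map
\[
H^0(Y,\cO(D))\longrightarrow H^0(\partial,\cO(D)|_\partial)
\]
is surjective.

It remains to see that $\cO(D)|_\partial\cong\cO(H)|_{\partial X}(-\sum 2b_io_i)$ is trivial. Let $m_i$ and $m_i+2b_iu_i$ be the endpoints of $\Delta_i$. The three Laurent polynomials $\chi^{m_i}(1+\xi_i)^{2b_i}$ have coefficient $1$ at both ends. So they are the restrictions to the three sides of one Laurent polynomial supported on the boundary of $\Delta$. This polynomial is a section of $\cO(H)$. Its restriction to $\partial X$ does not vanish at the torus-fixed points, and it has divisor $\sum 2b_io_i$, because $1+\xi_i=\xi_i-1$.
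\end{proof}

\subsection{Proof of Proposition~\ref{prop:spectral}}
Take a member of $|D|$ disjoint from $\partial$. Since $H$ is nef and $H\cdot D=2\Pi$, it has an irreducible component $C_1$ with $0<H\cdot C_1\le2\Pi$. The curve $C_1$ is neither exceptional nor a component of $\partial$, so it meets the open torus. Its image in $X$ meets $\partial X$ only at the points $o_i$.

Let $C$ be the normalization of $C_1$. Let $z^m$ be the pullback of $\chi^m$, and let $B_i$ be the pullback of $X_i$. The $B_i$ have disjoint supports, and (ii) holds. Taking degrees in (ii) gives $\sum(\deg B_i)\nu_i=0$. So $\deg B_i=db_i$ for an integer $d$, and
\[
H\cdot C_1=-\sum_i\mu_i\deg B_i=d\,\Pi .
\]
Thus $d=1$ or $d=2$.

We claim that
\begin{equation}\label{eq:ord}
2\ord_c(z^{u_i}-1)\ge\mult_cB_i\qquad\text{for all }c\in\supp B_i.
\end{equation}
Near $o_i$ we have coordinates $\sigma=\xi_i-1$ and $\tau=\chi^m$, where $\nu_i(m)=1$, and $X_i=\{\tau=0\}$. The surface $Y$ has a chart with coordinates $(\sigma,\tau/\sigma^2)$, whose origin lies on $\partial$. If $\ord_c\tau>2\ord_c\sigma$, then $c$ maps to this origin, which is impossible. This proves the claim.

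If $d=1$, replace $C$ by any smooth connected curve with a finite map of degree two to $C$, and pull back $z^m$ and $B_i$. This preserves (ii) and \eqref{eq:ord}. So we may assume that $\deg B_i=2b_i$.

Now $B_i$ has an even number of points of odd multiplicity. We can therefore write $B_i=B_i^++B_i^-$, where both summands have degree $b_i$, and both have multiplicity at most $\lceil\frac12\mult_cB_i\rceil$ at each point $c$. Then (i) holds, and (iii) follows from \eqref{eq:ord}. \qed

\section{From the algebraic curve to a filtered module}\label{sec:modules}

Throughout this section we fix a spectral curve. The inequality $\kappa<0$ plays no further role.

\subsection{Three filtrations}
Define divisors $Z_i(t)$, $t\in\Z$, by $Z_i(0)=0$ and
\[
Z_i(t+1)-Z_i(t)=\begin{cases}B_i^+& t\text{ even},\\ B_i^-& t\text{ odd}.\end{cases}
\]
For a lattice point $p\in\Z^2$ put $Z(p)=\sum_iZ_i(\nu_i(p))$. This divisor has degree $\sum b_i\nu_i(p)=0$. By Definition~\ref{def:spectral}(ii),
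\[
Z(p+\lambda)=Z(p)+\dv z^{\lambda/2}\qquad\text{for }\lambda\in\Lambda.
\]
So the divisors $Z(p)$ fall into at most four linear equivalence classes. A general line bundle of degree $\operatorname{genus}(C)-1$ has no cohomology. Hence we can choose a line bundle $\cL$ of this degree with
\begin{equation}\label{eq:acyclic}
H^0\bigl(C,\cL(-Z(p))\bigr)=H^1\bigl(C,\cL(-Z(p))\bigr)=0\qquad\text{for all }p\in\Z^2 .
\end{equation}

Let $M$ be the space of sections of $\cL$ over $C\setminus\supp(B_0+B_1+B_2)$. We let $\lambda\in\Lambda$ act on $M$ as multiplication by $z^{\lambda/2}$. The module $M$ has three decreasing exhaustive filtrations
\[
F_i^t=\{s\in M\mid \ord_cs\ge\mult_cZ_i(t)\text{ for all }c\in\supp B_i\},
\]
and $\lambda F_i^t=F_i^{t+\nu_i(\lambda)}$. To the line $\ell=\ell_{i,t}$ we associate the spaces
\[
F_\ell=F_i^t,\qquad F_\ell^+=F_i^{t+1},\qquad V_\ell=F_\ell/F_\ell^+ .
\]

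\begin{lemma}\label{lem:basic}
The filtrations have the following properties.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item For $\ell\in\cR_i$ we have $\dim V_\ell=b_i$, and the stabilizer of $\ell$ acts trivially on $V_\ell$.
\item For $i\in\{0,1\}$, $j\in\Z$ and $t\le t'$ we have $F_i^t=(F_2^j\cap F_i^t)+F_i^{t'}$.
\item For every lattice point $p$ at height $j$ we have
\[
F_2^j=\bigl(F_2^j\cap F_0^{\nu_0(p)}\bigr)\oplus\bigl(F_2^j\cap F_1^{\nu_1(p)}\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The complement of a nonempty finite subset of $C$ is affine. On an affine curve, the sections of a line bundle surject onto its sections over any finite subscheme.

(1) It follows that $V_{\ell_{i,t}}$ is the space of sections of $\cL(-Z_i(t))$ over $B_i^+$ or $B_i^-$, according to the parity of $t$. The generator $2u_i$ of the stabilizer acts as $z^{u_i}$, which is the identity by Definition~\ref{def:spectral}(iii).

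(2) Apply the same surjectivity to $\cL(-Z_i(t)-Z_2(j))$ on $C\setminus\supp B_{1-i}$, and to the subscheme $Z_i(t')-Z_i(t)$.

(3) Cover $C$ by the affine open sets $C\setminus\supp B_1$ and $C\setminus\supp B_0$. The sections of $\cL(-Z(p))$ over these sets form the two summands, and its sections over their intersection form $F_2^j$. So (3) is the vanishing \eqref{eq:acyclic} of \v Cech cohomology.
\end{proof}

By (1), the spaces $V_\ell$ with $\ell\in\cR_0\cup\cR_1$ form a coefficient system.

\subsection{Gaps}
A \emph{gap} at height $j$ is a segment $e$ from a lattice point $(c,j)$ to $(c+1,j)$. We order the gaps at a given height from left to right. For $i=0,1$, let $t<t'$ be the values of $\nu_i$ at the two ends of $e$, and put
\[
F_i(e)=F_i^t,\qquad F_i^+(e)=F_i^{t'},\qquad G_e=F_2^j\cap F_0(e)\cap F_1(e).
\]
The lines of $\cR_i$ that cross $e$ are $\ell_{i,t},\dots,\ell_{i,t'-1}$. Their spaces $V_\ell$ are the graded pieces of $F_i(e)/F_i^+(e)$. By \eqref{eq:coords}, the function $\nu_0$ increases to the right, and $\nu_1$ increases to the left.

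\begin{lemma}\label{lem:gaps}
Let $e$ be a gap at height $j$, and let $e'$ range over the gaps at the same height. Then
\[
F_2^j=\bigoplus_{e'}G_{e'},\qquad F_2^j\cap F_0(e)=\bigoplus_{e'\ge e}G_{e'},\qquad F_i(e)=G_e\oplus F_i^+(e)\quad(i=0,1).
\]
\end{lemma}

\begin{proof}
Put $P_c=F_2^j\cap F_0^{\nu_0(c,j)}$ and $Q_c=F_2^j\cap F_1^{\nu_1(c,j)}$. As $c$ grows, the $P_c$ decrease and the $Q_c$ increase. Both families exhaust $F_2^j$. By Lemma~\ref{lem:basic}(3), we have $F_2^j=P_c\oplus Q_c$ for every $c$. The space attached to the gap with left end $(c,j)$ is $G_c:=P_c\cap Q_{c+1}$.

Intersect $F_2^j=P_{c+1}\oplus Q_{c+1}$ with $P_c$, and intersect $F_2^j=P_c\oplus Q_c$ with $Q_{c+1}$. This gives
\begin{equation}\label{eq:PQ}
P_c=G_c\oplus P_{c+1},\qquad Q_{c+1}=G_c\oplus Q_c .
\end{equation}
Let $s\in P_c$, and choose $c'>c$ with $s\in Q_{c'}$. In the decomposition $P_c=G_c\oplus\dots\oplus G_{c'-1}\oplus P_{c'}$, the last component of $s$ lies in $P_{c'}\cap Q_{c'}=0$. Hence $P_c=\bigoplus_{c'\ge c}G_{c'}$, which proves the first two equalities. The third follows from \eqref{eq:PQ} and Lemma~\ref{lem:basic}(2).
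\end{proof}

Let $\pi_{i,e}\colon F_i(e)\to G_e$ be the projection with kernel $F_i^+(e)$.

\subsection{Canonical splittings}
For a line $\ell\in\cR_0\cup\cR_1$, let $e_j(\ell)$ be the gap that it crosses at height $j$. Its left end is $(c_j(\ell),j)$. We now lift $V_\ell$ to each of the spaces $G_{e_j(\ell)}$, compatibly along the line.

\begin{lemma}\label{lem:split}
There is a $\Lambda$-equivariant collection of linear maps
\[
s_\ell^j\colon V_\ell\to G_{e_j(\ell)}\cap F_\ell\qquad(\ell\in\cR_0\cup\cR_1,\ j\in\Z),
\]
each of which is a section of $F_\ell\to V_\ell$, such that
\[
\pi_{0,e_j(\ell)}\,s_\ell^{j+1}=s_\ell^j\quad(\ell\in\cR_0),\qquad\qquad
\pi_{1,e_j(\ell)}\,s_\ell^{j-1}=s_\ell^j\quad(\ell\in\cR_1).
\]
\end{lemma}

\begin{proof}
Let $\ell=\ell_{i,t}$, and abbreviate $e_j=e_j(\ell)$ and $\pi_j=\pi_{i,e_j}$. We have
\[
F_i(e_j)\supset F_\ell\supset F_\ell^+\supset F_i^+(e_j).
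\]
So $\pi_j$ is defined on $F_\ell$, preserves both $F_\ell$ and $F_\ell^+$, and induces the identity on $V_\ell$.

The line $\{\nu_i=t+1\}$ passes through lattice points, and their heights form a two-sided infinite arithmetic progression. If such a lattice point has height $j$, then it is the end of $e_j$ at which $\nu_i$ is larger. In that case $F_i^+(e_j)=F_\ell^+$, and $\pi_j$ kills $F_\ell^+$.

For $i=0$, consider the map $\pi_j\pi_{j+1}\cdots\pi_{j+r}$ on $F_\ell$. For large $r$ it kills $F_\ell^+$, and so it descends to $V_\ell$. The descended map does not change when $r$ is increased, because each further factor induces the identity on $V_\ell$. We define $s_\ell^j$ to be this map. For $i=1$ we use $\pi_j\pi_{j-1}\cdots\pi_{j-r}$ instead. The required identities follow from the definition. Equivariance holds because no choices were made.
\end{proof}

For $i=0,1$ and $j\in\Z$, define
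\[
S_i^j=\sum_{\ell\in\cR_i}s_\ell^j\colon\ W_i\longrightarrow F_2^j .
\]

\begin{lemma}\label{lem:S}
For each gap $e$ at height $j$, the map $S_i^j$ restricts to an isomorphism from $\bigoplus_{e_j(\ell)=e}V_\ell$ to $G_e$. Hence $S_i^j$ is an isomorphism. Moreover, if $S_i^j(w)\in F_i^t$, then $w$ has no component in $V_{\ell_{i,t'}}$ for $t'<t$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:gaps} we have $G_e\cong F_i(e)/F_i^+(e)$, and the maps $s_\ell^j$ split the finite filtration of this quotient. This proves the first claim, and the second follows from $F_2^j=\bigoplus G_e$. For the last claim, let $t'$ be the smallest index for which $w$ has a nonzero component. Then $S_i^j(w)$ lies in $F_i^{t'}$ but not in $F_i^{t'+1}$, so $t'\ge t$.
\end{proof}

\section{Construction of the triangle}\label{sec:proof}

Theorem~\ref{thm:main} follows from Proposition~\ref{prop:spectral} and the next result.

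\begin{theorem}\label{thm:spectral-exact}
A triple that has a spectral curve is exact, with $\dim V_i=2a_i/g$.
\end{theorem}

\begin{proof}
We use the coefficient system of Section~\ref{sec:modules}. Define
\[
N_j\colon\ W_0\xrightarrow{\ S_0^{j+1}\ }F_2^{j+1}\hookrightarrow F_2^j\xrightarrow{\ (S_1^j)^{-1}\ }W_1,\qquad\qquad J_j=(S_1^j)^{-1}S_0^j .
\]
The maps $N_j$ are equivariant in the sense of Lemma~\ref{lem:local}. There are three steps:
\begin{enumerate}[label=(\arabic*)]
\item We compare $N_j$ with $J_j$, along the lower edge of the strip $j<y<j+1$.
\item We compare $N_j$ with $J_{j+1}$, along the upper edge.
\item We conclude that the $N_j$ are strip maps, and compute their cokernels.
\end{enumerate}
In the first two steps we fix $\ell\in\cR_0$ and $w\in V_\ell$. Put $s=s_\ell^{j+1}(w)$, and write
\begin{equation}\label{eq:expand}
s=\sum_{\ell'\in\cR_1}s_{\ell'}^j(w_{\ell'}),\qquad\text{so that}\qquad w_{\ell'}=N_j(\ell',\ell)\,w .
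\end{equation}

\smallskip\noindent\textbf{(1)} Let $e=e_j(\ell)$. We have
\[
s\in F_2^{j+1}\cap F_\ell\subset F_2^j\cap F_0(e)=\bigoplus_{e'\ge e}G_{e'} .
\]
By Lemma~\ref{lem:S}, it follows that $w_{\ell'}=0$ unless $c_j(\ell')\ge c_j(\ell)$. The summands with $e'>e$ lie in $F_0^+(e)$. So the component of $s$ in $G_e$ is $\pi_{0,e}(s)$, which equals $s_\ell^j(w)$ by Lemma~\ref{lem:split}. Therefore
\begin{equation}\label{eq:lower}
N_j(\ell',\ell)=J_j(\ell',\ell)\qquad\text{if }c_j(\ell')=c_j(\ell).
\end{equation}

\smallskip\noindent\textbf{(2)} Now let $e=e_{j+1}(\ell)$, so that $s\in G_e\subset F_1(e)$. By the last claim of Lemma~\ref{lem:S}, we have $w_{\ell'}=0$ unless $\ell'$ crosses $e$ or a gap to the left of $e$. In other words, $w_{\ell'}=0$ unless $c_{j+1}(\ell')\le c_{j+1}(\ell)$.

Apply $\pi_{1,e}$ to \eqref{eq:expand}. It fixes $s$. It kills the terms for which $\ell'$ passes to the left of $e$, since they lie in $F_1^+(e)$. By Lemma~\ref{lem:split}, it replaces $s_{\ell'}^j$ by $s_{\ell'}^{j+1}$ in the remaining terms. Thus
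\[
s_\ell^{j+1}(w)=\sum_{e_{j+1}(\ell')=e}s_{\ell'}^{j+1}(w_{\ell'}),
\]
and therefore
\begin{equation}\label{eq:upper}
N_j(\ell',\ell)=J_{j+1}(\ell',\ell)\qquad\text{if }c_{j+1}(\ell')=c_{j+1}(\ell).
\end{equation}

\smallskip\noindent\textbf{(3)} The two vanishing statements above are condition (S1). If $c_j(\ell)=c_j(\ell')$, then both $N_{j-1}(\ell',\ell)$ and $N_j(\ell',\ell)$ equal $J_j(\ell',\ell)$, by \eqref{eq:upper} and \eqref{eq:lower}. This is condition (S2). By Lemma~\ref{lem:local}, the $N_j$ are the strip maps of an array.

As a map of $\kk[T^{\pm1}]$-modules, $N_j$ is isomorphic to the inclusion $F_2^{j+1}\hookrightarrow F_2^j$. So it is injective, with cokernel $V_{h_j}$. By Lemma~\ref{lem:basic}(1), this cokernel has dimension $b_2$, and $T$ acts trivially on it. Proposition~\ref{prop:array} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conj}]
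Necessity of $\kappa\le2g^2$, and exactness when $\kappa=2g^2$, are \cite[Proposition 2.2]{Eft}. Theorem~\ref{thm:main} covers $\kappa<0$. It remains to check that, for an admissible triple, the integer
\[
\kappa/g^2=b_0^2+b_1^2+b_2^2-2gb_0b_1b_2
\]
is neither $0$ nor $1$.

Suppose that it is $0$. The $b_i$ have no common factor and the sum of their squares is even, so exactly two of them are odd. The displayed expression is then $2$ modulo $4$, a contradiction.

Suppose that it is $1$. For an admissible triple $a_0+a_1+a_2$ is even, so $\kappa=g^2$ is even and $g\ge2$. Among the positive integer solutions of $\sum b_i^2-2gb_0b_1b_2=1$, take one with the smallest sum, ordered so that $b_0\ge b_1\ge b_2$. Replacing $b_0$ by $2gb_1b_2-b_0=(b_1^2+b_2^2-1)/b_0$ gives another positive solution, so $b_0\le gb_1b_2$. The left side of the equation is a decreasing function of $b_0$ on $[b_1,gb_1b_2]$. Hence $1\le2b_1^2+b_2^2-2gb_1^2b_2<0$, a contradiction.
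\end{proof}

\section{Examples, and triangles associated to tangles}\label{sec:tangles}

\begin{example}[The unoriented skein triple]
Three mutually adjacent slopes have $a_0=a_1=a_2=1$ and $\kappa=1$. Proposition~\ref{prop:spectral} does not apply, but a spectral curve can be written down. In coordinates with $\nu_0=x$, $\nu_1=y$, $\nu_2=-x-y$, take $C=\mathbb P^1$ with coordinate $\zeta$, and
\[
z^{(1,0)}=\zeta^2,\quad z^{(0,1)}=(1+\zeta)^2,\qquad B_0^\pm=[0],\quad B_1^\pm=[1],\quad B_2^\pm=[\infty].
\]
Theorem~\ref{thm:spectral-exact} gives a triangle with two copies of each curve.
\end{example}

\begin{example}[The slopes $4/11$, $2/11$, $\infty$]
This triple is admissible, with $(a_0,a_1,a_2)=(11,11,22)$ and $\kappa=-4598$. No two of the slopes have a common Farey neighbor, and $\sum a_i^2=726$. Theorem~\ref{thm:main} gives an exact triangle
\[
\beta_{4/11}^{\oplus2}\longrightarrow\beta_{2/11}^{\oplus2}\longrightarrow\beta_\infty^{\oplus4}\longrightarrow\beta_{4/11}^{\oplus2}[1].
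\]
\end{example}

We now turn to link Floer homology, without gradings. Let $\mathcal T$ be a four-ended tangle in a $3$-ball, and let $\mathcal T(v)$ be its rational filling of slope $v$. Zibrowius's gluing theorem \cite[Theorem 5.9]{Zib}, with the appropriate parameterization of the boundary, provides a collection $\gamma$ of immersed curves with local systems such that, for every $v$,
\[
\mathbb H_v:=HF(\gamma,\beta_v)\cong\widehat{HFL}(\mathcal T(v))^{\oplus\epsilon}.
\]
Here $\epsilon=2$ if the four ends lie on one component of $\mathcal T(v)$, and $\epsilon=1$ otherwise. We extend scalars to $\kk$. Multiplication by a point $x\in\beta_v\cap\beta_{v'}$ gives a map $\mathsf m_x\colon\mathbb H_v\to\mathbb H_{v'}$.

\begin{corollary}\label{cor:HFL}
Consider a triple with $\kappa<0$, or an admissible triple with $\kappa=2g^2$. There are nonzero vector spaces $V_i$ and linear maps $A^x\colon V_0\to V_1$, depending only on the slopes, such that every four-ended tangle has an exact sequence
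\[
\cdots\longrightarrow\mathbb H_{v_0}\otimes V_0\xrightarrow{\ \sum_x\mathsf m_x\otimes A^x\ }\mathbb H_{v_1}\otimes V_1\longrightarrow\mathbb H_{v_2}\otimes V_2\longrightarrow\mathbb H_{v_0}\otimes V_0\longrightarrow\cdots .
\]
If $\kappa<0$, one can take $\dim V_i=2a_i/g$.
\end{corollary}

\begin{proof}
Apply $HF(\gamma,-)$ to the triangle \eqref{eq:triangle}.
\end{proof}

In \cite[Theorem 1.2]{Eft}, the graded link Floer homology of every rational filling is recovered from six reference fillings and the maps between them. If one asks only for the dimension, three fillings are enough.

\begin{corollary}
The spaces $\mathbb H_{-2}$, $\mathbb H_{-1/2}$, $\mathbb H_{1}$, together with the maps $\mathsf m_x$ between them, determine $\dim\mathbb H_v$ for every slope $v$.
\end{corollary}

\begin{proof}
The three reference slopes are represented by $(2,-1)$, $(-1,2)$ and $(-1,-1)$. These vectors sum to zero, and any two of them have determinant $\pm3$. Let $v$ be another slope. Its determinants with the three vectors are nonzero and sum to zero, so their absolute values are $s$, $t$, $s+t$ with $1\le s\le t$.

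Let $v_2=v$, and let $v_0,v_1$ be the reference slopes corresponding to $t$ and $s+t$, listed so that the order is contributing. Then
\[
\kappa=t^2+(s+t)^2+9-6t(s+t)=s^2-4st-4t^2+9 .
\]
If $t\ge2$, this is negative. If $t=1$, the $a_i$ are $1,2,3$ in some order, so the triple is admissible and $\kappa=2=2g^2$. In both cases Corollary~\ref{cor:HFL} applies. It expresses $\dim\mathbb H_v\cdot\dim V_2$ as the sum of the dimensions of the kernel and the cokernel of $\sum_x\mathsf m_x\otimes A^x$.
\end{proof}

\end{document}
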